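\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\mcal}{\mathcal}

\title[Generators of log canonical rings]{Generators of log canonical rings in every Kodaira dimension}
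\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degrees of the generators of the log canonical ring of a klt pair, of any Kodaira dimension, are bounded in terms of the Iitaka volume and the singularities of the canonical model, with optimal exponents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The log canonical ring
$$R=R(X,K_X+\Delta)=\bigoplus_{m\geq0}H^0\big(X,\lfloor m(K_X+\Delta)\rfloor\big)$$
of a projective klt pair is finitely generated \cite{BCHM,Laz09}. By the recent work on abundance \cite{Ope26a,HJL26}, the same holds for log canonical pairs. These results do not locate the generators. My aim is to do so for all klt pairs, with no assumption of bigness.

\begin{thm}\label{thm:main}
For positive integers $\kappa$ and $p$ there is a constant $C=C(\kappa,p)$ with the following property. Let $(X,\Delta)$ be a projective klt pair of Kodaira dimension $\kappa$ and Iitaka volume $V$. Assume that $p$ clears the denominators of $(X,\Delta)$, and that the canonical model is $\varepsilon$-lc, where $0<\varepsilon\leq1$. Then $R$ has a presentation whose generators and relations have degrees at most
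$$C\,\varepsilon^{-\kappa}\,V^{\kappa-1}.$$
\end{thm}

Here $V=\limsup\kappa!\dim R_m/m^\kappa$. The canonical model is $Z=\Proj R$, with the boundary and the moduli part given by the canonical bundle formula. Let $b$ be the greatest common divisor of the degrees $m$ with $R_m\neq0$. The condition on $p$ is that $b$ divides $p$, that $p\Delta$ is integral, and that $p$ times the moduli part is Cartier on a high model; see Definition \ref{dfn:model}. If $K_X+\Delta$ is big, this just says that $p\Delta$ is integral. In general, according to the preprint \cite{Ope26c}, one can choose $p$ in terms of $\dim X$ and the coefficients of $\Delta$ alone; I do not use this. The case $\kappa=0$ is omitted, since then $R$ is a polynomial ring on one element of degree $b$.

Let me describe what has to be overcome. One would like to bound the Cartier index of the canonical model and then apply effective base point freeness. The first problem is that this replaces the local indices by their least common multiple, which may be exponentially larger. I look instead for sections of different degrees without common zeros. They come from a descent: a section of high degree which does not vanish at a given point produces one of lower degree which does not vanish there either.

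The second problem is that $R$ is the section ring of a fractional divisor on $Z$. Its denominators come both from $\Delta$ and from the multiple fibres of the Iitaka fibration, and the vanishing theorems do not apply directly to its rounded multiples. A second use of the descent shows that they apply in the degrees we need. Together these give a bound with no unspecified constants.

\begin{thm}\label{thm:explicit}
Let $(X,\Delta)$ be a projective klt pair of Kodaira dimension $\kappa\geq1$ and Iitaka volume $V$. Let $d$ be a positive integer with $d\Delta$ integral, and let $\ell$ be the least common multiple of $b$ and $d$. Let $0<\alpha\leq1$ be such that $(X,\Delta+\alpha G)$ is log canonical for all $G\in|K_X+\Delta|_\Q$. Then $R$ is generated in degrees at most
$$g=\ell(\kappa+d+1)\left(\frac{(\kappa+1)^\kappa}{\alpha^\kappa V}+4\right),$$
and the relations between these generators are generated in degrees at most $(\kappa+3)g$.
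\end{thm}

The third problem is to control $\alpha$. I show in Theorem \ref{thm:alpha} that its analogue on $Z$ is at least a constant times $\varepsilon/V$, and Theorem \ref{thm:main} follows. The next result shows that for $\kappa\geq2$ the bound obtained is optimal in $\varepsilon$ and $V$ simultaneously. It also shows that even for smooth varieties of general type the exponent of $V$ must grow linearly with the dimension.

\begin{thm}\label{thm:sharp}
For every $n\geq2$ there are $c,V_0>0$ such that the following holds for all $V\geq V_0$.
\begin{enumerate}
\item For every $0<\varepsilon\leq1/3$ there is an $\varepsilon$-lc projective $n$-fold $Y$ with $K_Y$ ample and $K_Y^n\leq V$, whose canonical ring needs a generator of degree at least $c\,\varepsilon^{-n}V^{n-1}$.
\item If $n\geq5$, there is a smooth projective $n$-fold of general type and of volume at most $V$, whose canonical ring needs a generator of degree at least $c\,V^{n/4-1}$.
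\end{enumerate}
\end{thm}

Products with abelian varieties give the same rings in any larger dimension. Here are two consequences of the upper bounds. The second one uses the effective Iitaka fibration theorem \cite{Ope26b}, and it is the only statement of this paper which depends on a recent preprint.

\begin{cor}\label{cor:cor}
Let $n$ and $d$ be positive integers, and let $0<\varepsilon\leq1$.
\begin{enumerate}
\item If $(X,\Delta)$ is a projective $\varepsilon$-lc pair of dimension $n$, with $d\Delta$ integral and $K_X+\Delta$ big of volume $V$, then $R$ is generated in degrees at most $C(n,d)\,\varepsilon^{-n}V^{n-1}$.
\item If $X\subset\PP^N$ is any smooth projective $n$-fold of Kodaira dimension $\kappa\geq0$, then $R(X,K_X)$ is generated in degrees at most $C(n)(\deg X)^{2\kappa}$.
\end{enumerate}
\end{cor}

I do not determine the best exponent for smooth varieties of general type, and I do not treat log canonical pairs. The appendix discusses earlier work and the origin of the ideas used.

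\section{Notation and conventions}\label{sec:notation}

Varieties are normal and defined over $\C$, and divisors have rational coefficients.

\medskip\noindent\textbf{Divisors.}
For a $\Q$-divisor $G$ on a projective variety $Z$, the space $H^0(Z,G)$ consists of zero and of the rational functions $s$ with $\ddiv s+G\geq0$. I write $\Bs(G)$ for the intersection of the supports of these effective divisors, $\{G\}$ for the fractional part, and $|G|_\Q$ for the set of effective divisors $\Q$-linearly equivalent to $G$.

I need the following consequence of \cite[Theorems A and B]{FKL16}. The first of these gives $\vol(D)<\vol(D+F)$, and the second then says that $\Supp F$ is not contained in the augmented base locus of $D$.

\begin{lem}\label{lem:FKL}
Let $D$ be a big $\Q$-divisor on a smooth projective variety, and let $F\neq0$ be an effective $\Q$-divisor with $D+F$ nef. Then $D\sim_\Q A+N$, where $A$ is ample, $N\geq0$, and some component of $F$ is not in $\Supp N$.
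\end{lem}

\noindent\textbf{Pairs.}
The symbol $a(E,X,\Delta)$ denotes the \emph{log} discrepancy. A pair is \emph{$\varepsilon$-lc} if $a(E,X,\Delta)\geq\varepsilon$ for all prime divisors $E$ on or over $X$. I use freely Kawamata--Viehweg vanishing, the negativity lemma, the cone and base point free theorems \cite{KM98}, and inversion of adjunction for plt pairs \cite[4.9]{Kol13}. From \cite{BCHM} I use that klt pairs have small $\Q$-factorialisations, and that a klt pair with big boundary and pseudo-effective log canonical divisor has a log terminal model, also over a base.

\medskip\noindent\textbf{Generalised pairs.}
A generalised pair $(Z,B+M)$ consists of a projective variety $Z$, a divisor $B\geq0$, and a nef divisor $M_W$ on a resolution $\nu\colon W\to Z$, such that $K_Z+B+M$ is $\Q$-Cartier, where $M=\nu_*M_W$. Its log discrepancies are those of $(W,B_W)$, where
$$K_W+B_W+M_W=\nu^*(K_Z+B+M).$$
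One may always replace $W$ by a higher model and $M_W$ by its pullback. The following is \cite[Theorem 1.3 and Proposition 4.9]{BZ16}.

\begin{thm}\label{thm:BZ}
Fix positive integers $k,p$ and a set $I\subset[0,1]$ which satisfies the descending chain condition (DCC). There are a positive integer $m$ and a DCC set $I'$ with the following properties. Let $(Z,B+M)$ be a log canonical generalised pair of dimension $k$, where the coefficients of $B$ are in $I$ and $pM_W$ is Cartier.
\begin{enumerate}
\item If $K_Z+B+M$ is big, then $H^0(Z,m(K_Z+B+M))$ defines a birational map. In particular, $\vol(K_Z+B+M)\geq m^{-k}$.
\item If $S$ is the normalisation of a component of $\lfloor B\rfloor$, then $(K_Z+B+M)_{|S}\sim_\Q K_S+B_S+M_S$. Here $(S,B_S+M_S)$ is a log canonical generalised pair, its nef part is the restriction of $M_W$, and the coefficients of $B_S$ are in $I'$.
\end{enumerate}
\end{thm}

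\section{Outline of the proof}

In \S\ref{sec:model} I write $R$ as the section ring of an ample $\Q$-divisor $L$ on $Z$, and compare the denominators of $L$ with the boundary of $Z$. The descent is proved in \S\ref{sec:descent}, and the estimate for thresholds in \S\ref{sec:alpha}; these two sections are independent of each other. They are combined in \S\ref{sec:generators} to prove the upper bounds. Theorem \ref{thm:sharp} is proved in \S\ref{sec:examples}, which can be read on its own.

The case $\kappa=1$ shows why $\varepsilon$ appears. If $X$ is an elliptic surface with a fibre of multiplicity $e$ over a point $P$, then $L$ has denominator $e$ at $P$, so some generator has degree divisible by $e$. The log discrepancy of $P$ is $1/e$.

\section{The canonical model}\label{sec:model}

In this section $(X,\Delta)$ is a projective klt pair of Kodaira dimension $\kappa\geq1$. Then $R$ is a finitely generated normal domain, and $X\dashrightarrow Z=\Proj R$ is the Iitaka fibration. In particular, $\C(Z)$ is algebraically closed in $\C(X)$.

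Choose $\varphi\in\C(X)$ such that, with $D=K_X+\Delta+\frac1b\ddiv\varphi$, we have $H^0(X,mD)\subset\C(Z)$ whenever $b\mid m$. For instance, $\varphi$ can be a quotient of two nonzero homogeneous elements of $R$ whose degrees differ by $b$. I identify $R_m$ with $H^0(X,mD)$ for $b\mid m$. For sufficiently divisible $r$ there is a very ample Cartier divisor $rL$ on $Z$ with $R_{jr}=H^0(Z,jrL)$ for all $j$. Taking $r$-th powers, we find
\begin{equation}\label{eq:ring}
R_m=H^0(Z,mL)\quad\text{for }b\mid m,\qquad\text{and}\qquad L^\kappa=V.
\end{equation}
Let $\mu\colon X'\to X$ be a log resolution such that $f\colon X'\to Z$ is a morphism. Then $\mu^*D=f^*L+\Xi$, where $r\Xi\geq0$ is the fixed part of $|r\mu^*D|$. Define $\Delta'$ by
$$K_{X'}+\Delta'=\mu^*(K_X+\Delta)-\Xi.$$
All log discrepancies of $(X',\Delta')$ are positive, and $K_{X'}+\Delta'\sim_\Q f^*L$. For a prime divisor $P$ over $Z$ set
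$$a(P)=\min_E\,a(E,X',\Delta')/e_E,$$
where $E$ runs over the prime divisors over $X$ such that $\ord_E$ restricts to a positive multiple $e_E\ord_P$ on $\C(Z)$. This is the log canonical threshold of the pullback of $P$ over the generic point of $P$. On a model $\nu\colon W\to Z$ put
$$B_W=\sum(1-a(P))P\qquad\text{and}\qquad M_W=\nu^*L-K_W-B_W,$$
and write $B=B_Z$ and $M=M_Z$.

\begin{pro}\label{pro:model}
\begin{enumerate}
\item For each prime divisor $P$ on $Z$ there are a positive integer $e_P$, and a number $\delta_P$ which is zero or a coefficient of $\Delta$, such that
$$a(P)\leq(1-\delta_P)/e_P\qquad\text{and}\qquad e_P\mult_P(mL)\in m\delta_P+\Z\quad\text{for }b\mid m.$$
\item With the nef part $M_W$ on a sufficiently high model $W$, $(Z,B+M)$ is a generalised pair whose log discrepancies are the numbers $a(P)$.
\end{enumerate}
\end{pro}
\begin{proof}
For (1), embed $R$ in $\C(Z)[t]$ by sending $s\in R_{jb}$ to $st^j$. For a prime divisor $E$ on $X$ consider the valuation
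$$w_E\big(\textstyle\sum s_jt^j\big)=\min_j\{\ord_Es_j+jb\mult_ED\}.$$
Define $w_P$ in the same way using $\ord_P$ and $L$. The Krull ring $R$ is the intersection of $\C(Z)[t]$ with the valuation rings of the $w_E$. Since $L$ is ample, the valuation ring of $w_P$ is the localisation of $R$ at a prime of height one. Such a localisation occurs in every family of discrete valuation rings which defines a Krull ring \cite[Theorem 12.3]{Mat86}. As $w_P$ is nontrivial on $\C(Z)$, we get $w_E=e_Pw_P$ for some $E$ on $X$ and some positive integer $e_P$. Evaluating at $t$ gives $\mult_ED=e_P\mult_PL$, and hence $\mult_E\Xi=0$. Both assertions follow with $\delta_P=\mult_E\Delta$.

For (2), note that $B\geq0$ by (1). The rest is Ambro's canonical bundle formula \cite[Theorem 0.2]{Amb04}, which applies provided that $f_*\OO_{X'}(\lceil-\Delta'\rceil)$ has rank one. Suppose the rank is larger. Then $H^0(X',\lceil-\Delta'\rceil+mf^*L)\not\subset\C(Z)$ for large and divisible $m$. But $\lceil-\Delta'\rceil$ is supported on $\Xi$ and on $\mu$-exceptional divisors, so this space lies in $H^0(X,mD)\subset\C(Z)$, a contradiction.
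\end{proof}

\begin{dfn}\label{dfn:model}
The generalised pair $(Z,B+M)$ is the \emph{canonical model} of $(X,\Delta)$. It is $\varepsilon$-lc if $a(P)\geq\varepsilon$ for all $P$ over $Z$. A positive integer $p$ \emph{clears the denominators} of $(X,\Delta)$ if $b\mid p$, if $p\Delta$ is integral, and if $pM_W$ is Cartier on high models $W$. Let $\alpha_Z$ be the largest number in $[0,1]$ such that
$$\alpha_Z\ord_PG\leq a(P)\qquad\text{for all $P$ over $Z$ and all }G\in|L|_\Q.$$
\end{dfn}

Another choice of $\varphi$ changes $bL$ and $bM_W$ by a principal divisor, so it does not affect these notions.

\begin{lem}\label{lem:boundary}
Let $d$ and $\ell$ be as in Theorem \ref{thm:explicit}.
\begin{enumerate}
\item If $\alpha$ is as in Theorem \ref{thm:explicit}, then $\alpha_Z\geq\alpha$.
\item Let $\eta,\delta>0$ be rational with $\eta<\alpha_Z$. There is a divisor $\Gamma=\Gamma'+\Gamma''$ on $Z$, with $\Gamma',\Gamma''\geq0$, such that $K_Z+\Gamma\sim_\Q(1+\delta)L$, the pair $(Z,\Gamma+\eta G)$ is klt for all $G\in|L|_\Q$, and
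$$\{mL\}\leq\Gamma'\quad\text{if }\ell\mid m,\qquad\qquad\{mL\}\leq\Gamma'+d\Gamma''\quad\text{if }b\mid m.$$
\end{enumerate}
\end{lem}
\begin{proof}
If $G\in|L|_\Q$, then $f^*G+\Xi$ is the pullback of an element of $|K_X+\Delta|_\Q$. So $(X',\Delta'+\alpha f^*G)$ has non-negative log discrepancies, which gives (1).

For (2), take a high model $\nu\colon W\to Z$. Since $M_W+\delta\nu^*L$ is nef and big, there is $\Theta\in|M_W+\delta\nu^*L|_\Q$ with $\ord_P\Theta<(1-\eta/\alpha_Z)a(P)$ for all $P$. Set $\Gamma=B+\nu_*\Theta$. Then $K_Z+\Gamma\sim_\Q(1+\delta)L$, and
$$a(P,Z,\Gamma+\eta G)=a(P)-\ord_P\Theta-\eta\ord_PG>0.$$
Put $\Gamma'=\sum(1-1/e_P)P$ and $\Gamma''=\Gamma-\Gamma'$. By Proposition \ref{pro:model}(1) we have $\mult_P\Gamma''\geq\delta_P/e_P$. Let $b\mid m$. If $m\delta_P\in\Z$, then $\mult_P\{mL\}\leq1-1/e_P$. Otherwise $\delta_P\geq1/d$, and $\mult_P(\Gamma'+d\Gamma'')\geq1$.
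\end{proof}

\section{Lowering the degree}\label{sec:descent}

The idea of this section is to regard sections of all degrees as coefficients of one polynomial in an auxiliary variable $t$. If the polynomial vanishes at a point and its leading term does not, then another term does not vanish there either. The variable $t$ supplies enough parameters to construct such a polynomial, however small the volume on $Z$ is.

\begin{thm}\label{thm:descent}
Let $(Z,\Gamma)$ be a projective klt pair of dimension $k\geq1$. Let $\Lambda$ be a big and semiample $\Q$-divisor with $\{j\Lambda\}\leq\Gamma$ for all $j\in\Z$, and let $\eta>0$ be a rational number such that $(Z,\Gamma+\eta G)$ is klt for all $G\in|\Lambda|_\Q$. Let $E$ be a Cartier divisor, and let $m$ and $N$ be integers such that
$$N>\frac{(k+1)^k}{\eta^k\Lambda^k}\qquad\text{and}\qquad E+(m-N-\eta)\Lambda-(K_Z+\Gamma)\ \text{ is nef}.$$
If $z\notin\Bs(E+m\Lambda)$, then $z\notin\Bs(E+j\Lambda)$ for some integer $j$ with $m-N<j<m$.
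\end{thm}
\begin{proof}
\emph{Step 1.} I first construct the space on which the polynomials live.

Fix $r$ such that $r\Lambda$ is Cartier and base point free. The bundle $\PP(\OO_Z\oplus\OO_Z(r\Lambda))$ has two disjoint sections, and a fibre coordinate whose divisor is their difference plus the pullback of $r\Lambda$. Let $T$ be the normalisation of this bundle in the field $\C(Z)(t)$, where $t$ is an $r$-th root of the coordinate. Let $\pi\colon T\to Z$ be the projection. The cover is totally ramified over the two sections. So $T$ contains disjoint $\Q$-Cartier prime divisors $S_0$ and $S_\infty$, both isomorphic to $Z$, with
\begin{equation}\label{eq:t}
\ddiv t=S_0-S_\infty+\pi^*\Lambda.
\end{equation}
In particular $S_\infty$ is nef and big. Put $U=T\setminus(S_0\cup S_\infty)$, and fix a point $u\in U$ over $z$.

Define $\Gamma_T$ by
$$K_T+S_0+S_\infty+\Gamma_T=\pi^*(K_Z+\Gamma).$$
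Over a prime divisor $P\subset Z$, the ramification index of the cover is the denominator $q_P$ of $\mult_P\Lambda$. Hence $\Gamma_T$ has coefficient $1-q_P(1-\mult_P\Gamma)$ there. The assumption on fractional parts means that $\mult_P\Gamma\geq1-1/q_P$, so $\Gamma_T\geq0$. Adjunction commutes with finite crepant pullback, so the different of $\Gamma_T$ on $S_\infty\simeq Z$ is $\Gamma$.

\medskip\noind\emph{Step 2.} Next I construct a large space of polynomials with mildly singular coefficients.

Let $q$ be a large integer with $\eta q\in\Z$. For each integer $j$ with $\eta q\leq j<(N+\eta)q$, let $j'$ be the largest integer with $j'\leq\eta(q-2)$ and $j'\equiv j\pmod r$. Choose a general $g_j\in H^0(Z,(j-j')\Lambda)$, and set
$$\mcal W_j=g_j\,H^0(Z,j'\Lambda)\subset H^0(Z,j\Lambda),\qquad\mcal W=\bigoplus\nolimits_j\mcal W_j\,t^j.$$
For $0\neq s\in\mcal W_j$ we have $\ddiv s+j\Lambda=G_1+j'G_2$, where $G_1$ is the divisor of $g_j$ and $G_2\in|\Lambda|_\Q$. The pairs $(Z,\Gamma+\frac12G_1)$ and $(Z,\Gamma+\frac{j'}{q-2}G_2)$ are klt. Taking their convex combination with weights $\frac2q$ and $1-\frac2q$, we see that
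\begin{equation}\label{eq:klt}
\big(Z,\Gamma+\tfrac1q(\ddiv s+j\Lambda)\big)\quad\text{is klt.}
\end{equation}
Moreover,
$$\dim\mcal W=\frac{N\eta^k\Lambda^k}{k!}\,q^{k+1}+o(q^{k+1}).$$

\noindent\emph{Step 3.} I claim that there is $0\neq F\in\mcal W$ such that $(U,\Gamma_T+\frac1q\ddiv F)$ is not klt at $u$.

By \eqref{eq:t}, elements of $\mcal W$ are regular functions on $U$. Vanishing to order $(k+1)q$ at a smooth point of $U$ imposes at most
$$\frac{(k+1)^k}{k!}\,q^{k+1}+o(q^{k+1})$$
linear conditions. For large $q$ this is less than $\dim\mcal W$.

Choose a morphism $(C,0)\to(U,u)$ from a smooth pointed curve, which sends the generic point of $C$ to the smooth locus. By linear algebra over $\C(C)$, some nonzero $\mcal F\in\mcal W\otimes\C(C)$ vanishes to order at least $(k+1)q$ along the graph in $U\times C$. After rescaling $\mcal F$ and shrinking $C$, we may assume that $\mcal F$ is regular and that its value $F$ at $0$ is nonzero. The graph has codimension $k+1$. So $(U\times C,\Gamma_T\times C+\frac1q\ddiv\mcal F)$ is not klt along the graph, and in particular at $(u,0)$. Inversion of adjunction for $U\times\{0\}$ proves the claim.

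Let $h$ be the degree of $F$ in $t$, let $F_h$ be its leading coefficient, and put
$$\Phi=\tfrac1q(\ddiv F+hS_\infty)-\eta S_0,\qquad\Theta=S_0+S_\infty+\Gamma_T+\Phi.$$
Then $\Phi$ is effective and does not contain $S_\infty$. Since $F/F_ht^h$ restricts to $1$ on $S_\infty$, we have $\Phi_{|S_\infty}=\frac1q(\ddiv F_h+h\Lambda)$. By \eqref{eq:klt} and inversion of adjunction, $(T,\Theta)$ is plt near $S_\infty$. On the other hand, it is not klt at $u$.

\medskip\noindent\emph{Step 4.} Finally I extend a section from $S_\infty$.

Let $H=\pi^*E+mS_\infty-(m-N)S_0$. This is a $\Q$-Cartier Weil divisor, and it is Cartier on $U$. Decomposing under the action of $\C^*$ and using \eqref{eq:t}, we get
$$H^0(T,H)=\bigoplus_{j=m-N}^mH^0(Z,E+j\Lambda)\,t^j.$$
As $h<(N+\eta)q$, the divisor
$$H-(K_T+\Theta)\sim_\Q\pi^*\big(E+(m-N-\eta)\Lambda-K_Z-\Gamma\big)+\big(N+\eta-\tfrac hq\big)S_\infty$$
is nef and big. Let $\mcal J$ be the sheaf of rational functions $\sigma$ such that
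$$\ord_Q(\ddiv\sigma+H)+a(Q,T,\Theta)>0$$
for all prime divisors $Q$ on a log resolution. Kawamata--Viehweg vanishing on the resolution gives $H^1(T,\mcal J)=0$.

We have $\mcal J\subset\OO_T(H-S_0-S_\infty)$, with equality near $S_\infty$ because the pair is plt there. Hence $\OO_T(H)/\mcal J$ is the direct sum of $\OO_T(H)/\OO_T(H-S_\infty)$ and of a sheaf supported away from $S_\infty$.

Choose $s_m\in H^0(Z,E+m\Lambda)$ whose divisor avoids $z$. By the vanishing, there is $\sigma\in H^0(T,H)$ which has the same image as $s_mt^m$ in the first summand, and has image zero in the second. In particular $\sigma$ vanishes along $S_0$, and so
$$\sigma=s_mt^m+\sum_{m-N<j<m}s_jt^j,\qquad s_j\in H^0(Z,E+j\Lambda).$$
Since $(T,\Theta)$ is not klt at $u$, the section $\sigma$ of the line bundle $\OO_U(H)$ vanishes at $u$. The term $s_mt^m$ does not vanish at $u$, so neither does some other term $s_jt^j$. The divisor of this term on $U$ is $\pi^*(\ddiv s_j+E+j\Lambda)$. Thus $z\notin\Bs(E+j\Lambda)$.
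\end{proof}

\section{Log canonical thresholds}\label{sec:alpha}

I return to the notation of \S\ref{sec:model}. A divisor $G$ of bounded degree has a small threshold only if it vanishes to high order along a place which computes that threshold. The point of the next proof is that one such place has volume bounded from below, which limits the order of vanishing.

\begin{thm}\label{thm:alpha}
There is $c=c(\kappa,p)>0$ such that, under the assumptions of Theorem \ref{thm:main}, we have $V\geq c$ and $\alpha_Z\geq c\,\varepsilon/V$.
\end{thm}
\begin{proof}
The constants $c_i$ below are positive and depend only on $\kappa$ and $p$.

\medskip\noindent\emph{Step 1.} Let $P$ be a prime divisor on $Z$. The divisor $pM$ is integral, so Proposition \ref{pro:model}(1) shows that $pe_Pa(P)$ is an integer between $1$ and $p$. Thus the coefficients of $B$ lie in the DCC set
$$I=\Big\{1-\frac{i}{pe}:i,e\in\Z,\ 0\leq i\leq p,\ e\geq1\Big\},$$
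whose nonzero elements are at least $1/(2p)$. By Theorem \ref{thm:BZ}(1) there is a multiple $m$ of $p$, depending only on $\kappa$ and $p$, such that $H^0(Z,mL)$ defines a birational map. In particular $V\geq m^{-\kappa}$.

On a high model $\nu\colon W\to Z$, the mobile part of this system is a free and big divisor $H\leq\nu^*(mL)$. By vanishing, $h^0(K_W+jH)$ is a polynomial of degree $\kappa$ for $j\geq1$, so it is nonzero for some $1\leq j\leq\kappa+1$. Hence $|K_Z+(\kappa+1)mL|_\Q\neq\emptyset$. Also $|M+L|_\Q\neq\emptyset$, since $M_W+\nu^*L$ is big. Adding these, we get
\begin{equation}\label{eq:B}
|((\kappa+1)m+2)L-B|_\Q\neq\emptyset.
\end{equation}

\noindent\emph{Step 2.} Fix $G_0\in|L|_\Q$ and a prime divisor $P_0$ over $Z$. In this step I find a positive integer $h\leq(\kappa+3)m$, and a divisor $G\in|hL|_\Q$ which is integral outside $\Supp B$, such that
\begin{equation}\label{eq:round}
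\ord_{P_0}G_0<\ord_{P_0}G+a(P_0).
\end{equation}

We may assume that $P_0$ lies on $W$, and that $W$ is a log resolution of all the divisors involved. The divisor
$$Q=\nu^*(3mL-G_0)-K_W-B_W\sim_\Q M_W+(3m-2)\nu^*L$$
is nef and big. As in Step 1, for some $0\leq j\leq\kappa$ there is a nonzero $s\in H^0(W,K_W+\lceil Q\rceil+jH)$. Put $h=(j+3)m$ and $G=\ddiv s+hL$. Then
$$\ord_PG>\ord_PG_0-a(P)$$
for every prime divisor $P$ on $W$, which gives \eqref{eq:round}. If $P$ lies on $Z$, then $\ord_PG>-1/e_P$, while $e_P\ord_PG\in\Z$ by Proposition \ref{pro:model}(1). So $G$ is effective. Outside $\Supp B$ we have $e_P=1$, so $G$ is integral there.

Let $\Sigma_Z$ be the reduced support of $B+G$. Then $\Sigma_Z\leq2pB+G$. By \eqref{eq:B}, there is therefore a divisor $L_1$ with
\begin{equation}\label{eq:L1}
L_1\sim_\Q c_1L\qquad\text{and}\qquad L_1\geq K_Z+\Sigma_Z+M.
\end{equation}

\noindent\emph{Step 3.} Let $\tau=\inf_Pa(P)/\ord_PG$. In this step I choose a suitable divisor which computes $\tau$.

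Replace $W$ by a higher model which also resolves $G$. Let $\Sigma$ be the sum of the strict transform of $\Sigma_Z$ and of all $\nu$-exceptional prime divisors. Then $B_W+\tau\nu^*G\leq\Sigma$, and some components have coefficient $1$. Let $F\neq0$ be the part of $\nu^*G$ supported on these components. For small rational $\gamma>0$ we have
$$\Omega=B_W+(\tau+\gamma)\nu^*G-\gamma F\leq\Sigma,$$
and the divisor
$$K_W+\Omega+M_W\sim_\Q(1+(\tau+\gamma)h)\nu^*L-\gamma F$$
is big. By Lemma \ref{lem:FKL}, it is $\Q$-linearly equivalent to the sum of an ample divisor and of an effective divisor which does not contain some component $S$ of $F$. Note that $\tau=a(S)/\ord_SG$.

Put $\Theta=S+(1-\frac1e)(\Sigma-S)$ for a large integer $e$; its coefficients are in $I$. The divisor $\Sigma-\Omega$ is effective and does not contain $S$, and ampleness is an open condition. Hence
\begin{equation}\label{eq:AN}
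K_W+\Theta+M_W\sim_\Q A+N,\qquad A\text{ ample},\quad N\geq0,\quad S\not\subset\Supp N.
\end{equation}

\noindent\emph{Step 4.} In this step I bound $\ord_SG$.

For rational $0<\xi'\ll\xi\ll1$ we have
$$(1+\xi)(K_W+\Theta+M_W)\sim_\Q K_W+(\Theta-\xi'S+\xi N)+(\xi A+\xi'S+M_W).$$
On the right, the first bracket is a klt boundary and the second is ample. So $K_W+\Theta+M_W$ has a log terminal model $W\dashrightarrow W_1$. Discrepancies do not decrease, so the induced generalised pair $(W_1,\Theta_1+M_1)$ is log canonical.

On a common resolution $\rho\colon W'\to W$ write
$$\rho^*(K_W+\Theta+M_W)=J+N',$$
where $J$ is the nef pullback of $K_{W_1}+\Theta_1+M_1$, and $N'\geq0$ is exceptional over $W_1$. Every element of $|J+N'|_\Q$ contains $N'$, so \eqref{eq:AN} gives $N'\leq\rho^*N$. Therefore $S$ is not contracted on $W_1$. Moreover, $J\sim_\Q\rho^*A+(\rho^*N-N')$ is big on the strict transform $S'$ of $S$. Theorem \ref{thm:BZ}(2), followed by Theorem \ref{thm:BZ}(1) in dimension $\kappa-1$, gives
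$$J^{\kappa-1}\cdot S'\geq c_2.$$
For $\kappa=1$ this is trivial.

Let $\nu'=\nu\circ\rho$. By \eqref{eq:L1}, the pushforward of $\nu'^*L_1-J$ to $Z$ is effective. Since $J$ is nef, the negativity lemma gives $J\leq\nu'^*L_1$. Both divisors are nef, and so
$$c_2\ord_SG\leq J^{\kappa-1}\cdot\nu'^*G=h\,J^{\kappa-1}\cdot\nu'^*L\leq h\,c_1^{\kappa-1}V.$$
As $a(S)\geq\varepsilon$, this shows that $1/\tau\leq c_3V/\varepsilon$. Now \eqref{eq:round} yields
$$\ord_{P_0}G_0<(1+c_3V/\varepsilon)\,a(P_0).$$
Since $V/\varepsilon\geq m^{-\kappa}$, and $G_0$ and $P_0$ were arbitrary, the theorem follows.
\end{proof}

\section{Generators and relations}\label{sec:generators}

\begin{thm}\label{thm:base}
If $\alpha_Z>0$, the conclusion of Theorem \ref{thm:explicit} holds with $\alpha_Z$ in place of $\alpha$.
\end{thm}
\begin{proof}
Put $c=(\kappa+1)^\kappa/(\alpha_Z^\kappa V)$ and $N_0=\lfloor c\rfloor+1$. Choose a rational $\eta<\alpha_Z$ so close to $\alpha_Z$ that $N_0>(\kappa+1)^\kappa/(\eta^\kappa V)$. Choose a rational $\delta>0$ with $\eta+\delta<1$, and let $\Gamma=\Gamma'+\Gamma''$ be as in Lemma \ref{lem:boundary}. I apply Theorem \ref{thm:descent} twice, with $\Lambda=\ell L$ and with $\eta/\ell$ in place of $\eta$. Every $N\geq N_0$ satisfies its numerical hypothesis.

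\medskip\noindent\emph{Step 1.} The elements of $R$ of positive degree at most $\ell(c+2)$ have no common zeros on $Z$.

Indeed, fix $z\in Z$, and let $m$ be the least positive integer with $z\notin\Bs(m\Lambda)$. The divisor
$$2\Lambda-\eta L-(K_Z+\Gamma)\sim_\Q(2\ell-1-\delta-\eta)L$$
is nef. If $m-2\geq N_0$, then Theorem \ref{thm:descent} with $E=0$ and $N=m-2$ contradicts the minimality of $m$. Hence $m\leq N_0+1\leq c+2$.

\medskip\noindent\emph{Step 2.} For $b\mid m$ let $\mcal F_m=\OO_Z(\lfloor mL\rfloor)$. In this step I prove that
\begin{equation}\label{eq:van}
H^i(Z,\mcal F_m)=0\qquad\text{for }i>0\text{ and }m\geq\lambda=d(\ell N_0+2)+2.
\end{equation}

Write $\{mL\}=\Psi'+d\Psi''$ with $0\leq\Psi'\leq\Gamma'$ and $0\leq\Psi''\leq\Gamma''$, and put $\Gamma_1=\Gamma-\Psi''$. Take a small $\Q$-factorialisation of $Z$, and then a log terminal model over $Z$ for the boundary $\Gamma_1$. This gives a small morphism $Y\to Z$ such that $Y$ is $\Q$-factorial and $K_Y+\Gamma_1$ is semiample over $Z$. Here I keep the same letters for strict transforms. Hence there is a least $\tau\geq0$ such that
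$$Q=K_Y+\Gamma_1+\tau L\equiv(1+\delta+\tau)L-\Psi''$$
is nef. I claim that $\tau<\ell N_0+\eta$.

Suppose not. Since $L$ is nef and big on $Y$, for $0<\tau'<\tau$ the cone theorem gives only finitely many $(K_Y+\Gamma_1+\tau'L)$-negative extremal rays. Therefore $\tau$ is rational, and there is a curve $C\subset Y$ with $Q\cdot C=0$ and $L\cdot C>0$. By the base point free theorem, $E=rQ$ is Cartier and free for some positive integer $r$. The divisor
$$E-N_0\Lambda-\eta L-(K_Y+\Gamma_1)=(r-1)Q+(\tau-\ell N_0-\eta)L$$
is nef. As $\Gamma'\leq\Gamma_1\leq\Gamma$, Theorem \ref{thm:descent} applies to $(Y,\Gamma_1)$, starting from the free divisor $E+0\cdot\Lambda$ and a point of $C$. It gives $j<0$ with $C\not\subset\Bs(E+j\Lambda)$. This is impossible because $(E+j\Lambda)\cdot C<0$, and the claim is proved.

By the claim, $d(\ell N_0+2)L-d\Psi''$ is nef on $Y$. So for $m\geq\lambda$ the divisor
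$$\lfloor mL\rfloor-(K_Y+\Gamma-\Psi')\sim_\Q(m-1-\delta)L-d\Psi''$$
is nef and big. The pair $(Y,\Gamma-\Psi')$ is klt. By Kawamata--Viehweg vanishing, $\OO_Y(\lfloor mL\rfloor)$ has no higher cohomology and no higher direct images on $Z$. Its direct image is $\mcal F_m$ because $Y\to Z$ is small, and \eqref{eq:van} follows.

\medskip\noindent\emph{Step 3.} Let $s_1,\dots,s_r\in R$ be homogeneous elements without common zeros, of positive degrees $d_1,\dots,d_r\leq e$. Near each point of $Z$, one of them is a unit of the graded algebra $\bigoplus_{m\in b\Z}\mcal F_m$. So for each $m\in b\Z$ the Koszul complex with terms
$$\mcal K_j=\bigoplus_{i_1<\dots<i_j}\mcal F_{m-d_{i_1}-\dots-d_{i_j}}$$
is exact. By \eqref{eq:ring}, its global sections form the degree $m$ part of the Koszul complex of $s_1,\dots,s_r$ on $R$. Splitting into short exact sequences shows that the latter is exact in position $j$ if $H^i(Z,\mcal K_{i+j+1})=0$ for $1\leq i\leq\kappa$. By \eqref{eq:van}, this holds when
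$$m\geq\lambda+(\kappa+j+1)e.$$

Take $j=0$ and $e=\ell(c+2)$, as allowed by Step 1. Then $R_m=\sum s_iR_{m-d_i}$ in this range. So $R$ is generated in degrees at most
$$d\ell(c+1)+2d+2+(\kappa+1)\ell(c+2)\leq\ell(\kappa+d+1)(c+4)=g.$$
Next take $j=1$ and $e=g$, with the $s_i$ a set of generators. The first Koszul homology is the space of minimal generators of the ideal of relations. It vanishes in degrees at least $\lambda+(\kappa+2)g$, and $\lambda\leq g$.
\end{proof}

We can now prove the upper bounds stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Combine Theorem \ref{thm:base} with Lemma \ref{lem:boundary}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:base} with $d=\ell=p$. By Theorem \ref{thm:alpha},
$$\frac{1}{\alpha_Z^\kappa V}\leq c^{-\kappa}\varepsilon^{-\kappa}V^{\kappa-1}.$$
The additive constant is absorbed, since $\varepsilon\leq1$ and $V\geq c$.
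\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cor}]
In (1) we have $b=1$, and we may take $\varphi=1$. Then $M_W=0$, and $(Z,B)$ is the usual log canonical model. Its log discrepancies are at least those of $(X,\Delta)$. So Theorem \ref{thm:main} applies with $p=d$.

For (2), by \cite{Ope26b} there is $m$, depending only on $n$, such that $|mK_X|$ is nonempty and defines the Iitaka fibration. Hence $b\mid m$, which settles the case $\kappa=0$. If $\kappa\geq1$, we also get $V\geq m^{-\kappa}$. Let $H$ be the hyperplane class. Every $G\in|K_X|_\Q$ has multiplicity at most $K_X\cdot H^{n-1}$ at each point. By adjunction, this number is at most the degree of the canonical class of a curve section of $X$, which is less than $(\deg X)^2$. A divisor of multiplicity at most $1$ on a smooth variety is log canonical. So Theorem \ref{thm:explicit} applies with $d=1$ and $\alpha=(\deg X)^{-2}$.
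\end{proof}

\section{Lower bounds}\label{sec:examples}

If $K_Y$ is ample and $y\in Y$, then every set of homogeneous generators of $R(Y,K_Y)$ contains an element which does not vanish at $y$. Its degree is a multiple of the Cartier index of $K_Y$ at $y$. So it is enough to construct points of large index.

Let $\MM$ and $\NN$ be dual lattices of rank $n$, and let $\mcal P\subset\MM_\R$ be a lattice polytope of dimension $n$. Volumes are normalised so that $\MM$ has covolume $1$. For $u\in\NN$ and $x\in\MM_\R$ put
$$\hgt(u,x)=\langle u,x\rangle-\min\nolimits_{\mcal P}u.$$

\begin{lem}\label{lem:toric}
Let $\Pi\subset\mcal P$ be a rational polytope of dimension $n$ with a vertex $x$, and put $A(u)=\min_\Pi\hgt(u,\cdot)$. Assume that $A(u)\geq\varepsilon$ for all $0\neq u\in\NN$, where $0<\varepsilon\leq1$, and that $A(u)=1$ for the primitive inner normals of the facets of $\Pi$. Then there are an $\varepsilon$-lc projective $n$-fold $Y$ and a point $y\in Y$ such that $K_Y$ is ample, $K_Y^n\leq2\cdot n!\vol(\mcal P)$, and $2mx\in\MM$ whenever $mK_Y$ is Cartier at $y$.
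\end{lem}
\begin{proof}
Let $Y_0$ be the toric variety of $\Pi$, with the ample $\Q$-divisor $D_\Pi=-\sum(\min_\Pi u)D_u$. Let $\nu\colon W\to Y_0$ be a toric resolution whose fan refines the normal fan of $\mcal P$. Let $f$ be a general Laurent polynomial with exponents in $2\mcal P$. On $W$ we have
$$\ddiv f=H_W+2\sum(\min\nolimits_{\mcal P}u)D_u,$$
where $H_W$ is a general member of a free linear system. Thus $H_W+\sum D_u$ has simple normal crossings. Put $H=\nu_*H_W$. The assumption on the facets gives $K_{Y_0}+\frac12H=D_\Pi+\frac12\ddiv f$, and hence
$$\nu^*(K_{Y_0}+\tfrac12H)=K_W+\tfrac12H_W+\sum(1-A(u))D_u.$$

Let $Y\to Y_0$ be the double cover obtained by adjoining $\sqrt f$. Its branch divisor is $H$. So $K_Y$ is the pullback of $K_{Y_0}+\frac12H$, and it is ample of volume $2\cdot n!\vol(\Pi)$. The corresponding cover of $W$ is branched only along $H_W$. It is a resolution of $Y$ on which the crepant boundary has simple normal crossings and coefficients $1-A(u)$. Hence $Y$ is $\varepsilon$-lc.

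Let $y$ lie over the torus-fixed point given by $x$. If $mK_Y$ is Cartier at $y$, then it is generated at $y$ by an eigenvector of the involution. The square of this generator descends to $Y_0$. So $2mD_\Pi$ is Cartier at the fixed point, which means that $2mx\in\MM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Fix integers $h\geq1$ and $g>6n$, and put $T=hg$. Let
$$\NN=\{u\in\Z^n:g\text{ divides }\textstyle\sum u_i\},$$
so that $\MM$ contains $\Z^n$ with index $g$. Let $\mcal P$ be the convex hull of $0$, of the vectors $e_i$, and of the vectors $(1,\dots,1)+2e_i$. Then $\vol(\mcal P)\leq3^ng$. Put $e_{n+1}=e_1$, and consider the primitive vectors
$$u^i=(T-1)e_i+e_{i+1}\quad(i<n),\qquad u^n=(2T-1)e_n+e_1.$$
Let $\mcal U$ consist of these vectors and of all $u\in\NN$ with a negative coordinate. Set
$$\Pi=\{x:\hgt(u,x)\geq1\text{ for all }u\in\mcal U\}.$$

\noindent\emph{Step 1.} The vector $v^i=(T+1)e_i-e_{i+1}\in\mcal U$ has minimum $-1$ on $\mcal P$. Adding the inequalities for $u^i$ and $v^i$ gives $x_i\geq1/(3T)$ on $\Pi$. A nonzero $u\in\NN$ with non-negative coordinates has $\sum u_i\geq g$, and so $A(u)\geq1/(3h)$. Therefore $A(u)\geq1/(3h)$ for all $u\neq0$, and in particular $\Pi\subset\mcal P$.

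Refine the normal fan of $\mcal P$ by the coordinate orthants, and choose finitely many generators of the monoid of lattice points of each cone. The function $\hgt(\cdot,x)$ is additive on these monoids. So $\Pi$ is already defined by the $u^i$, the $v^i$, and those generators which lie in $\mcal U$. Thus $\Pi$ is a rational polytope. A non-primitive element of $\mcal U$ is a multiple of another element, so every facet is given by a primitive $u$ with $A(u)=1$.

\medskip\noindent\emph{Step 2.} The equations $\langle u^i,x\rangle=1$ have the unique solution
$$x_i=\frac1T-\frac{(1-T)^{i-1}}{TQ},\qquad\text{where}\quad TQ=(2T-1)(1-T)^{n-1}+1.$$
Here $Q$ is an integer with $Q\equiv n+1\pmod T$ and $T|Q|\geq2(T-1)^n$. In particular, $1/(3T)\leq x_i\leq2/T$.

Let $u\in\NN$ have smallest coordinate $-k\leq-1$. If $\sum u_i\leq0$, then $\min_{\mcal P}u\leq-2k$, and
$$\hgt(u,x)\geq2k-2nk/T>1.$$
Otherwise $\sum u_i\geq g$ and $\min_{\mcal P}u\leq-k$, and
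$$\hgt(u,x)\geq k(1-2n/T)+g/(3T)>1.$$
So $\Pi$ has dimension $n$, and $x$ is a vertex of it.

Finally, $\langle ge_1,x\rangle=(Q-1)/(hQ)$, and $\gcd(Q-1,hQ)=\gcd(n,h)\leq n$. Hence $2mx\in\MM$ forces $2m\geq h|Q|/n$, which is at least a constant times $h^ng^{n-1}$. Now apply Lemma \ref{lem:toric} with $h=\lfloor1/(3\varepsilon)\rfloor$ and $g=\lfloor V/(2\cdot3^nn!)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $k\geq2$. For all large integers $s$ I construct a canonical variety $Y$ of dimension $2k+1$ with $K_Y$ ample, of volume $O(s^2)$, which has a point of index at least a constant times $s^{k-1}$. The constants depend only on $k$. A resolution of $Y$, or of its product with a curve of genus $2$, then proves the theorem for $n=2k+1$ and $n=2k+2$.

\medskip\noindent\emph{Step 1.} I first construct a concave function which depends on a parameter $\theta$.

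Let $\beta$ be a large integer. Put $r_0=1$ and $c_0=0$, and for $1\leq i\leq k$ put
$$q_i=4^{k-i}\beta,\qquad r_i=q_1\cdots q_i,\qquad c_i=2r_{i-1}.$$
For $0\leq i<k$ put $\theta_i=c_i/r_i$ and $\omega_i=\sum_{l=i+1}^kr_i/r_l$. Thus $\theta_0=0$, $\theta_i=2/q_i$ for $i\geq1$, and $1/q_{i+1}\leq\omega_i\leq2/\beta$. Define rational functions $\psi_0,\dots,\psi_k$ of $\theta$ by $\psi_0=0$ and
\begin{equation}\label{eq:rec}
(\theta-\theta_i)\psi_{i+1}+(2-\theta)\psi_i=(2-\theta_i)\omega_i.
\end{equation}
For $\theta$ close to $1$, let $\psi$ be the piecewise linear function on $[0,c_k]$ which interpolates the values $\psi(c_i)=\psi_i$. Then \eqref{eq:rec} says that $\psi(\theta r_i)=\omega_i$.

Take $\theta=1$ and let $\beta\to\infty$. Then $\beta\omega_i$ tends to $\gamma_i=4^{i+1-k}$, and $\beta\psi_i$ tends to $\chi_i$, where $\chi_0=0$ and $\chi_{i+1}=2\gamma_i-\chi_i$. By induction $0\leq\chi_i\leq\gamma_i/2$, so $\chi_{i+1}>\chi_i$. Hence the slope of $\psi$ on $[c_i,c_{i+1}]$ is positive and of order $\beta^{-1-i}$. Therefore, if $\beta$ is large and $\theta$ is close enough to $1$, then $\psi$ is concave and $0\leq\psi\leq\frac12$.

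Next I claim that, for large $\beta$, the function $\psi_{i+1}$ has a pole at $\theta_i$ for $1\leq i<k$. The functions $\psi_1,\dots,\psi_i$ are regular at $\theta=\theta_i$, and there $\psi_1=q_i\omega_0\geq4^{-k}$. For $1\leq j<i$, relation \eqref{eq:rec} gives inductively
$$|\psi_{j+1}|\geq\tfrac\beta2\big(|\psi_j|-\tfrac4\beta\big)\geq|\psi_j|.$$
So $|\psi_i|\geq4^{-k}>\omega_i$ at $\theta_i$, and the claim follows from \eqref{eq:rec}. From now on $\beta$ is fixed, $s$ is large, and $\theta=(s+1)/s$.

\medskip\noindent\emph{Step 2.} Let $Q$ be a common multiple of the numbers $c_{i+1}-c_i$. Let $\NN$ be the lattice of vectors $(u,w)=(u_0,\dots,u_k,w_1,\dots,w_k)\in\Z^{k+1}\times\Q^k$ such that
$$y=\frac{\sum u_j}{Qs}\in\Z,\qquad z=\frac{\sum c_ju_j}{Q(s+1)}\in\Z,\qquad w_l\in\frac z{r_l}+\Z\quad\text{for all }l.$$
Its covolume is $O(s^2)$. Let $\mcal P$ be the standard simplex dilated by $r_k(2k+3)$. This is a lattice polytope of volume $O(s^2)$. Set
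$$\Pi=\{x:\hgt(v,x)\geq1\text{ for all }0\neq v\in\NN\}.$$
As in the previous proof, $\Pi$ is a rational polytope whose facets are given by primitive vectors $v$ with $A(v)=1$. I claim that it contains the point
$$x=\Big(\frac{1-\psi_0}{Qs},\dots,\frac{1-\psi_k}{Qs},1,\dots,1\Big).$$

If $v\in\NN$ has a negative coordinate, then its smallest coordinate is at most $-1/r_k$. Since the coordinates of $x$ lie in $[0,1]$, we get $\hgt(v,x)\geq2$. Now let $v=(u,w)\neq0$ have non-negative coordinates, so that $\hgt(v,x)=\langle v,x\rangle$. If $y=0$, then $u=0$ and $w$ is integral, so $\langle v,x\rangle\geq1$. If $y\geq2$, the same inequality follows from $\psi\leq\frac12$. If $y=1$, then $\theta z$ is the average of the $c_j$ with weights $u_j/(Qs)$. In particular $0\leq z<r_k$, and by concavity
$$\langle v,x\rangle\geq1-\psi(\theta z)+\sum\nolimits_l\{z/r_l\}.$$
The right-hand side equals $1$ if $z=0$. If $r_i\leq z<r_{i+1}$, then
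$$\sum\nolimits_l\{z/r_l\}\geq\frac z{r_i}\,\omega_i=\frac z{r_i}\,\psi(\theta r_i)\geq\psi(\theta z),$$
because $\psi$ is concave and $\psi(0)=0$. This proves the claim. The same estimates show that $\Pi$ contains the translates of $x$ by small positive vectors, so $\Pi$ has full dimension.

Equality $\hgt(v,x)=1$ holds for the $k$ unit vectors in the coordinates $w$, and for $(Qs,0,\dots,0)$. For each $0\leq i<k$ it also holds for the vector with $y=1$, $z=r_i$, $w_l=\{r_i/r_l\}$ and $u_j=0$ for $j\neq i,i+1$. This vector lies in $\NN$ by the choice of $Q$. These $2k+1$ vectors are linearly independent, so $x$ is a vertex of $\Pi$. Let $Y$ be given by Lemma \ref{lem:toric} with $\varepsilon=1$.

\medskip\noindent\emph{Step 3.} Suppose that $2mx\in\MM$. The lattice $\NN$ contains the vector whose only nonzero coordinate is $u_j=r_kQs(s+1)$. Hence $2mr_k(s+1)\psi_j\in\Z$ for all $j$.

By Step 1, for $1\leq i<k$ the polynomial $L_i(s)=(q_i-2)s+q_i$ divides the reduced denominator of $(s+1)\psi_{i+1}$ in $\Q[s]$. The values of two coprime integral polynomials have greatest common divisor dividing a fixed integer. So $L_i(s)$ divides a fixed multiple of $m$. The $L_i$ are pairwise coprime polynomials, so their product also divides a fixed multiple of $m$. Thus $m$ is at least a constant times $s^{k-1}$.
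\end{proof}

\appendix

\section{History and open cases}

For surfaces of general type, bounds independent of the volume go back to Bombieri \cite{Bom73}. Finite generation in all dimensions was proved in \cite{BCHM}, and without the Minimal Model Program in \cite{Laz09}. Both use the reduction of Fujino and Mori \cite{FM00}. I take finite generation as an input and do not reprove it.

The effective question was raised by Cascini and Zhang \cite{CZ14}, who bound the generators of suitable truncations on surfaces and threefolds in terms of the Picard number. For a fixed volume and big $K_X+\Delta$, a bound for a truncation follows from the boundedness of moduli \cite{HMX18}, with no information on its growth.

The closest earlier work known to me is that of Han, Qi and Zhuang \cite{HQZ25}. They bound local volumes along a Minimal Model Program from below by a global quantity of the same kind as $\alpha^nV$; see also \cite{BJ20}. By a theorem of Xu and Zhuang \cite{XZ21}, this bounds the local Cartier indices. Combined with Koll\'ar's effective base point freeness \cite{Kol93}, it gives in the big case a bound for a truncation which involves the least common multiple of these indices. Theorem \ref{thm:descent} is a global counterpart of their index estimate.

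Several ingredients are standard. The variety $T$ of \S\ref{sec:descent} compactifies the Seifert bundle of Dolgachev, Pinkham and Demazure. Moving a singular divisor from a general point to a special one is a device of Angehrn and Siu \cite{AS95}. Projective bundles are also used to gain volume in \cite{Ope26a,HJL26}. The Koszul argument is Mumford's. Koll\'ar bounded the global threshold of a minimal surface of general type in the appendix to \cite{CCJ20}; Theorem \ref{thm:alpha} treats every dimension by a different method. The last polytope $\Pi$ of \S\ref{sec:examples} is the Fine interior of $\mcal P$, and Lemma \ref{lem:toric} is a variant of the description of canonical models of toric hypersurfaces in \cite{Rei87,Bat23}.

Two questions remain. For smooth $n$-folds of general type, the best exponent of $V$ lies between $n/4-1$ and $n-1$, and I do not know its value. For surfaces it is $0$, so the extremal examples of Theorem \ref{thm:sharp}(1) cannot always be taken canonical. Secondly, it would be good to have a version of Theorem \ref{thm:main} for log canonical pairs. By Theorem \ref{thm:sharp}(1), an upper bound on the volume cannot be enough for this.

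\end{document}
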